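\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{{\bs{A}}}
\newcommand{\B}{{\bs{B}}}
\newcommand{\C}{{\bs{C}}}
\newcommand{\D}{{\bs{D}}}
\newcommand{\X}{{\bs{X}}}
\newcommand{\Z}{{\bs{Z}}}
\newcommand{\Obs}{{\bs{O}}}
\DeclareMathOperator{\pa}{pa}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\title{Inequality Constraints in Marginalized DAGs:\\ Beyond e-Separation, and the Limits of Graphical Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We study which directed acyclic graphs (DAGs) with latent variables impose inequality constraints on a discrete observed distribution.
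We strengthen the e-separation theorem of Evans, obtaining constraints in graphs with no e-separations, and use this to determine all unconstrained graphs with at most four observed vertices.
We then show that it is NP-hard to decide whether a graph imposes an inequality constraint, so no efficient graphical criterion is complete unless $\mathrm{P}=\mathrm{NP}$.
The same construction disproves, unconditionally, the conjectured characterization of Henson, Lal and Pusey.
We also show that no fixed size of state space suffices to detect constraints, which disproves a conjecture of Ansanelli, Wolfe and Spekkens.
\end{abstract}

\section{Introduction}

When some variables in a DAG model are hidden, the distribution of the others may obey inequalities as well as conditional independences. The instrumental inequality of \citet{pearl95} is a standard example. \citet[Theorem 4.2]{evans12} derived such constraints from a graphical criterion called e-separation, and deduced that a model is restricted whenever two observed vertices have neither an edge nor a latent parent in common.

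Later work has produced entropic consequences of that theorem \citep{finkelstein21}, tests based on the support of a distribution \citep{fraser20}, a convergent hierarchy of tests for a given distribution \citep{navascues20}, and complete lists of constraints for graphs with at most one latent variable in each district \citep{sachs26}. \citet{evans23} showed that a model is free of inequalities exactly when it equals the model of some DAG without latent variables, but this does not say how to recognize such graphs.

\citet{hlp14} gave a sufficient graphical condition for the absence of inequalities. The statement that it is also necessary is known as the \emph{HLP conjecture}; \citet{khanna24} verified it for all but three of the 2809 graphs with four observed vertices. \citet[Conjecture 1]{ansanelli25} conjectured that a graph with inequality constraints already has them when all observed variables are binary.

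We first extend the e-separation theorem (Theorem \ref{thm:ineq}), and then show that the search for a complete criterion meets a real obstacle (Theorem \ref{thm:main}): the HLP conjecture is false, and the question it was meant to answer is NP-hard. The conjecture about binary variables is false as well.

Notation is fixed in \S\ref{sec:dags}. In \S\ref{sec:iv} we introduce the new constraints through a variant of the instrumental variables model, and \S\ref{sec:other} treats general graphs. The counterexample and the hardness result are in \S\ref{sec:exm}. We close with a discussion in \S\ref{sec:discuss}, and defer the longer proofs to an appendix.

\section{Graphical Models} \label{sec:dags}

Let $\G$ be a DAG with observed vertices $\Obs$ and some latent vertices, which we may assume have no parents \citep{evans16}. Observed variables have finite state spaces, and latent variables are arbitrary. A distribution $P$ of $\Obs$ is in the \emph{model} of $\G$ if it can be generated by making the latent variables independent, and each observed variable a function of its parents and its own independent noise. We count these noise terms as latent vertices with one child each. When convenient we take the latent state spaces to be finite, with every value having positive probability; this does not change the model \citep{rosset18}.

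The graph is \emph{saturated} if, for all finite state spaces, its model contains every distribution. Following \citet{khanna24}, it is \emph{algebraic} if its model always contains every distribution obeying the conditional independences given by d-separation among observed vertices. By \citet{evans23}, the algebraic graphs are exactly those with no non-trivial inequality constraints. If there are no such d-separations, then algebraic and saturated mean the same thing. Deleting observed vertices preserves saturation, as one sees by making the deleted variables constant.

A set of observed vertices is \emph{confounded} if it is a singleton or its members have a common latent parent. It is \emph{independent} if no two members are joined by an edge. A \emph{point} is a joint value of $\Obs$. Two points \emph{clash} at $V$ if they differ at $V$ but agree on all its observed parents. The vertices at which two points clash form their \emph{clash set}, which is always independent. We will use the following immediate fact:
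\begin{quote}
$(*)$ If changing one latent variable $U$ changes the generated point from $x$ to $y$, then $U$ is a parent of every vertex at which $x$ and $y$ clash.
\end{quote}

For disjoint $\B,\D\subseteq\Obs$, let $\B(\bs d)$ be the value taken by $\B$ when the equations for $\D$ are replaced by the constants $\bs d$. It equals $\B$ on the event $\D=\bs d$. It is a function of $\Lambda(\B;\D)$, the set of latent ancestors of $\B$ in the graph with $\D$ deleted. Finally, $\A$ and $\B$ are \emph{e-separated} given $\C$ after deletion of $\D$ if $\C$ d-separates them in that graph.

\section{Instrumental Variables with Several Outcomes} \label{sec:iv}

Let $\J_m$ have observed vertices $Z,X,Y_1,\dots,Y_m$, with edges $Z\to X$, $X\to Y_k$ for every $k$, and $Y_j\to Y_k$ for $j<k$. A latent vertex $W$ is a parent of every observed vertex except $Z$. For each $k$, a latent vertex $U_k$ is a parent of every observed vertex except $X$ and $Y_k$.

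Then $\J_1$ is the usual instrumental variables model, and $\J_2$ is drawn in Figure \ref{fig:iv}. For $m\geq2$ every pair of observed vertices is adjacent or confounded, so there are no e-separations.

\begin{figure}
\begin{center}
\begin{tikzpicture}[rv/.style={circle, draw, very thick, minimum size=7mm, inner sep=0.5mm}, >=stealth]
\node[rv] (Z) at (0,0) {$Z$};
\node[rv] (X) at (1.8,0) {$X$};
\node[rv] (Y1) at (3.6,0) {$Y_1$};
\node[rv] (Y2) at (5.4,0) {$Y_2$};
\node[rv, red] (U2) at (1.8,1.1) {$U_2$};
\node[rv, red] (U1) at (2.7,2.2) {$U_1$};
\node[rv, red] (W) at (3.6,-1.5) {$W$};
\draw[->, very thick, blue] (Z) -- (X);
\draw[->, very thick, blue] (X) -- (Y1);
\draw[->, very thick, blue] (Y1) -- (Y2);
\draw[->, very thick, blue] (X) to[bend right=28] (Y2);
\draw[->, very thick, red] (U2) -- (Z);
\draw[->, very thick, red] (U2) -- (Y1);
\draw[->, very thick, red] (U1) to[bend right=25] (Z);
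\draw[->, very thick, red] (U1) to[bend left=25] (Y2);
\draw[->, very thick, red] (W) to[bend left=20] (X);
\draw[->, very thick, red] (W) -- (Y1);
\draw[->, very thick, red] (W) to[bend right=20] (Y2);
\end{tikzpicture}
\end{center}
\caption{The graph $\J_2$, in which $U_1$, $U_2$ and $W$ are latent.}
\label{fig:iv}
\end{figure}

\begin{prop} \label{prop:two}
The graph $\J_2$ is not saturated, but its model contains every distribution in which $Z$ and $X$ are binary.
\end{prop}

\begin{proof}
Let $Z$ be uniform on $\{0,\dots,4\}$, let $X$ be independent of $Z$ and uniform on $\{1,2\}$, and let $Y_k=Z$ if $X=k$ and $Y_k=0$ otherwise. Suppose this distribution is in the model, and absorb the noise of $Z$ into $U_1$. Since $X$ depends on $(U_1,U_2)$ only through $Z$, we have $P(X=1\mid U_1,U_2)=1/2$.

Given $(U_1,U_2)$, the value that $Y_1$ would take if $X=1$ therefore equals $Z$ with probability at least $1/2$. The conditional distribution of this value depends only on $U_2$, so $U_2$ confines $Z$ to at most two values. The same argument, applied to the value of $Y_2$ when $X=2$ and $Y_1=0$, shows that $U_1$ does so too. Independence of $U_1$ and $U_2$ gives $I(Z;U_1)\leq I(Z;U_1\mid U_2)\leq H(Z\mid U_2)$. Hence
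\[
\log 5=H(Z)\leq H(Z\mid U_1)+H(Z\mid U_2)\leq\log4,
\]
a contradiction.

Now take any distribution with $Z$ and $X$ binary. Let $W$ be a random map $f$ with $f(z)\sim p(x\mid z)$, and put $X=f(Z)$. Coupling $f(0)$ and $f(1)$ antithetically ensures that at most one constant map has positive probability. Call its value $\xi$, choosing $\xi$ arbitrarily if there is no such map.

Generate $(Z,Y_1',Y_2')\sim p(z)\,p(y_1,y_2\mid z,\xi)$ by letting $U_2=Y_1'$, and letting $U_1$ list a conditional draw of $(Z,Y_2')$ for each possible value of $Y_1'$. If $f$ is constant, set $Y_1=U_2$, and let $Y_2$ read off $Y_2'$ from $U_1$ and $Y_1$. If $f$ is not constant, both $Y_1$ and $Y_2$ can recover $Z$ from $X$ and $W$, and they use their own noise to sample from $p(y_1\mid z,x)$ and $p(y_2\mid z,x,y_1)$.
\end{proof}

This disproves the conjecture of \citet{ansanelli25}. Nor can it be repaired by replacing two with a larger number.

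\begin{prop} \label{prop:card}
For every $q\geq 2$ there is an $m$ such that $\J_m$ is not saturated, but its model contains every distribution in which $Z$ and $X$ take at most $q$ values.
\end{prop}

The proof is in the appendix.

\begin{rmk}
The constraint in Proposition \ref{prop:two} arises by comparing two values of $X$ at the same value of $(U_1,U_2)$. This is possible because $X$ is not confounded with $Z$. An e-separation, in contrast, uses one value of the deleted variables at a time.
\end{rmk}

\section{Other Models} \label{sec:other}

Fix a conditioning set $\C\subseteq\Obs$. Divide the latent vertices into \emph{blocks}, using the finest partition in which each set $\Lambda(\{C\};\C\setminus\{C\})$, for $C\in\C$, lies within one block. If $\C=\emptyset$ the blocks are single vertices. Write $[\B;\D]$ for the set of blocks which meet $\Lambda(\B;\C\cup\D)$.

\begin{lem} \label{lem:esep}
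Suppose $\A$ and $\B$ are e-separated given $\C$ after deletion of $\D$, and $\C$ contains no descendant of $\D$. Then $[\A;\D]\cap[\B;\D]=\emptyset$.
\end{lem}

\begin{proof}
A common block gives a walk
\[
A\leftarrow\cdots U_0\cdots\to C_1\leftarrow\cdots U_1\cdots\to C_2\leftarrow\cdots U_t\cdots\to B
\]
with $A\in\A$ and $B\in\B$, made of directed paths leaving latent vertices $U_j$. Its colliders are in $\C$ and its non-colliders are not. The first and last paths avoid $\D$ by definition, and the others do so because they end in $\C$. Such a walk implies d-connection \citep{shachter98} in the graph with $\D$ deleted.
\end{proof}

We now replace the two separated sets by any number of weighted sets, each with its own deletion set.

\begin{thm} \label{thm:ineq}
Let $\Z,\X$ be disjoint subsets of $\Obs\setminus\C$ with $[\Z;\emptyset]\cap[\X;\Z]=\emptyset$. For $k=1,\dots,m$ let $\B_k,\D_k$ be disjoint subsets of $\Obs\setminus\C$, and let $w_k\in(0,1]$. Suppose that
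\[
\sum_{k\,:\,\beta\in[\B_k;\D_k]}w_k\leq1\qquad\text{for every block }\beta\in[\Z;\emptyset].
\]
Let $P$ be in the model, and fix values $\bs c,\bs d_1,\dots,\bs d_m$ with $p(\bs c)>0$. Then there are distributions $q_k$ on the values of $\B_k$ such that
\begin{equation} \label{eqn:main}
p(\bs z\mid\bs c)\Big(1-m+\sum_{k=1}^m p(\bs b_k,\bs d_k\mid\bs x_k,\bs z,\bs c)\Big)
\leq\prod_{k=1}^m\left(\frac{q_k(\bs b_k)}{p(\bs x_k\mid\bs z,\bs c)}\right)^{w_k}
\end{equation}
for all $\bs z$, all $\bs b_1,\dots,\bs b_m$, and all values $\bs x_1,\dots,\bs x_m$ of $\X$ with $p(\bs x_k,\bs z,\bs c)>0$. If $\B_k$ contains no descendant of $\D_k$, we may take $q_k(\bs b_k)=p(\bs b_k\mid\bs c)$.
\end{thm}

The proof is in the appendix. No disjointness is required beyond that stated.

\begin{rmk}
Under the hypotheses of Lemma \ref{lem:esep}, take $\X=\emptyset$, $\Z=\A\cup\B\cup\D$, $(\B_1,\B_2)=(\A,\B)$, $\D_1=\D_2=\D$ and $w_1=w_2=1$. Then (\ref{eqn:main}) gives
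\[
p(\bs a,\bs b,\bs d\mid\bs c)\leq q_1(\bs a)\,q_2(\bs b).
\]
Placing the difference on another value of $\D$ yields a distribution which has the same probabilities at $\D=\bs d$, and in which $\A$ and $\B$ are independent given $\C$. Together with the last sentence of the theorem, this recovers both parts of Theorem 4.2 of \citet{evans12}.

The weights come from the inequality of \citet{finner92}, which \citet{renou19} applied to networks of independent sources. The new ingredient is the set $\X$, which allows mutually exclusive values $\bs d_k$ to appear in one constraint.
\end{rmk}

\begin{cor} \label{cor:ineq}
Let $Z,X,Y_1,\dots,Y_m$ be distinct observed vertices, with $m\geq2$. Suppose that among these vertices $Z$ has no parent, $Z$ has no child other than $X$, and $X$ has no parent other than $Z$. If neither $\{Z,X\}$ nor $\{Z,Y_1,\dots,Y_m\}$ is confounded, then $\G$ is not saturated.
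\end{cor}

\begin{proof}
Delete the other observed vertices. Theorem \ref{thm:ineq} applies with $\C=\emptyset$, $\Z=\{Z\}$, $\X=\{X\}$, $\B_k=\{Y_k\}$, $\D_k=\{X\}\cup\{Y_j:j\neq k\}$ and $w_k=1/(m-1)$.

Let $Z$ be uniform on $\{0,\dots,n-1\}$, let $X$ be independent of $Z$ and uniform on $\{1,\dots,m\}$, and let $Y_k=Z$ if $X=k$ and $Y_k=0$ otherwise. If this distribution is in the model, then (\ref{eqn:main}) with $x_k=k$, $\bs d_k=(k,0,\dots,0)$ and $b_k=z$ gives
\[
\frac1n\leq\prod_k\big(m\,q_k(z)\big)^{1/(m-1)}\leq\Big(\sum_kq_k(z)\Big)^{m/(m-1)},
\]
by the inequality of arithmetic and geometric means. Raising to the power $(m-1)/m$ and summing over $z$ gives $n^{1/m}\leq m$. This fails for $n>m^m$.
\end{proof}

\subsection{Graphs with four observed vertices}

To classify small graphs we need two facts about supports. The first is the familiar common ancestor argument \citep{steudel15,khanna24}. The second is an obstruction of the kind sought by the method of \citet{fraser20}.

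\begin{lem} \label{lem:supp}
\emph{(a)} In a saturated graph, every non-empty independent set of observed vertices is confounded.

\emph{(b)} Let $x_1,x_2,x_3$ be distinct points, and suppose no union of two of their three clash sets is confounded. Then no distribution in the model has support $\{x_1,x_2,x_3\}$.
\end{lem}

\begin{proof}
(a) Generate a distribution whose support consists of the zero point and the indicator of the independent set. Pass from a latent configuration giving one point to a configuration giving the other, one variable at a time, and apply $(*)$.

(b) Let $f_j$ be the indicator that $x_j$ is generated. By $(*)$, changing a given latent variable can interchange at most one pair of the points, so some $f_j$ does not depend on it. Sort the latent variables into groups $u_1,u_2,u_3$ so that $f_j$ does not depend on $u_j$.

Fixing $u_1$ in $f_1=1-f_2-f_3$ shows that $f_1$ is a function of $u_2$ plus a function of $u_3$. As $f_1$ takes only two values, one summand is constant. By symmetry each $f_j$ is a function of just one group, which is not $u_j$. Disjoint non-empty events cannot be determined by different groups, so this group is the same for $j=1,2,3$. That is impossible.
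\end{proof}

Call $V\in\bs S$ a \emph{leader} of $\bs S\subseteq\Obs$ if the members of $\bs S$ which are not children of $V$, including $V$ itself, form a confounded set.

\begin{thm} \label{thm:four}
If every non-empty subset of $\Obs$ has a leader, then $\G$ is saturated. If $|\Obs|\leq4$, the converse holds.
\end{thm}

\begin{proof}
The first part is essentially the argument of \citet{hlp14}. Order $\Obs$ so that $V_i$ is a leader of $\{V_i,V_{i+1},\dots\}$. In a latent parent shared by $V_i$ and its later non-children, store a draw from $p(v_i\mid v_1,\dots,v_{i-1})$ for each $(v_1,\dots,v_{i-1})$. Then each $V_j$ can work out $V_1,\dots,V_j$ in turn.

For the converse, since deletion preserves saturation, it is enough to find a leader of $\Obs$. Suppose there is none. The set $\bs R$ of observed vertices without observed parents is confounded, by Lemma \ref{lem:supp}(a). At least two vertices lie outside $\bs R$, or else $\bs R$ would contain a leader. If $\bs R=\{A\}$, then $A$ has at least two non-children besides itself, or else its non-children would be independent and so confounded. Hence $\Obs=\{A,B,C,D\}$, and there are two cases.

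\emph{Case 1: $\bs R=\{A,B\}$.} Neither $A$ nor $B$ is a parent of both $C$ and $D$. We may assume $D\not\to C$ and $A\to C$. Since $A$ is not a leader, $\{A,B,D\}$ is not confounded, and so not independent; thus $B\to D$. Since $B$ is not a leader, $\{A,B,C\}$ is not confounded. The points $0000$, $0110$, $1111$ have clash sets $\{B,C\}$, $\{A,D\}$, $\{A,B\}$, contradicting Lemma \ref{lem:supp}(b).

\emph{Case 2: $\bs R=\{A\}$, and $B$ is the only child of $A$.} Then $C$ and $D$ are descendants of $B$. The set $\{A,C,D\}$ is not confounded, so we may assume $C\to D$, and then $B\to C$. Corollary \ref{cor:ineq}, with $Z=A$ and $X=B$, shows that $\{A,B\}$ is confounded. As $B$ is not a leader, $B\not\to D$. The observed edges therefore form the path $A\to B\to C\to D$, and none of $\{A,C,D\}$, $\{A,B,D\}$, $\{A,B,C\}$ is confounded. The points $1001$, $0100$, $0010$ have clash sets $\{A,D\}$, $\{A,C\}$, $\{B\}$, again contradicting Lemma \ref{lem:supp}(b).
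\end{proof}

\section{Counterexamples and Hardness} \label{sec:exm}

Theorem \ref{thm:four} suggests that leaders might characterize saturation in general. We now construct saturated graphs in which $\Obs$ has no leader.

Let $\K$ be a DAG whose vertices are partitioned into non-empty parts $\bs K_1,\dots,\bs K_m$. The observed vertices of $\HH(\K)$ form two \emph{wings}, with no edges between them. Wing $i\in\{1,2\}$ consists of
\begin{itemize}
\item two vertices joined by an edge, $Z_i\to Y_i$;
\item a copy of $\K$, with vertex set $\bs K^i$ and parts $\bs K^i_1,\dots,\bs K^i_m$;
\item vertices $T^i_1,\dots,T^i_m$, each a child of every vertex in $\bs K^i$.
\end{itemize}
We specify a latent vertex by its \emph{blind set}, the observed vertices which are not its children. Three latent vertices $W_0,W_1,W_2$ have blind sets $\{Y_1,Y_2\}$, $\{Z_1\}$ and $\{Z_2\}$ respectively. For each $k$ there are four more, with blind sets
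\[
\bs K^1_k\cup\bs K^2_k,\qquad\bs K^1_k\cup\{T^2_k\},\qquad\{T^1_k\}\cup\bs K^2_k,\qquad\{T^1_k,T^2_k\}.
\]

Any two observed vertices are children of one of $W_0,W_1,W_2$. There are therefore no observed d-separations, and $\HH(\K)$ is algebraic if and only if it is saturated. A leader of $\Obs$ would be a parent of every member of some blind set. But $Z_1$ and $Z_2$ have no observed parents, and the other blind sets meet both wings. So $\Obs$ has no leader.

\begin{thm} \label{thm:main}
Let $\kappa$ be the largest number of parts met by an independent set of $\K$.
\begin{enumerate}
\item[(i)] If $\kappa=m$, then $\HH(\K)$ imposes a constraint, even on binary variables.
\item[(ii)] If $m\geq(1000\kappa)^5$, then $\HH(\K)$ is saturated.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\bs I^i\subseteq\bs K^i$ be an independent set meeting every part, and let
\[
\A_i=\{Z_i\}\cup\bs I^i\cup\{Y_{3-i},T^{3-i}_1,\dots,T^{3-i}_m\}.
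\]
The zero point and the indicators of $\A_1$ and $\A_2$ have clash sets $\A_1$, $\A_2$ and $\{Z_1,Z_2\}\cup\bs I^1\cup\bs I^2$. Every blind set meets at least two of these three sets, so no union of two is confounded. Now apply Lemma \ref{lem:supp}(b).

Part (ii) is proved in the appendix.
\end{proof}

\begin{rmk}
The idea behind (ii) is that every distribution is a mixture of two distributions which can each be generated from $W_0,W_1,W_2$, however large the state spaces are. To mix them we would like a coin visible to all vertices, but no latent variable is a parent of them all. We imitate the coin by majority votes among many latent variables. A vertex which misses one voter is in doubt only when a vote is close, and we arrange that in this case its observed parents resolve the doubt.
\end{rmk}

The criterion of \citet{hlp14} allows three moves: deleting an edge, deleting an isolated latent vertex, and adding $V\to V'$ when $V$ has a latent parent and $\pa(V)\subseteq\pa(V')$. (A fourth move shortcuts directed paths through latent vertices. It never applies here, since latent vertices have no parents and cannot acquire any.) If the moves lead to a graph with no latent vertices and no new observed d-separations, then the original graph is algebraic. The HLP conjecture asserts the converse.

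\begin{cor} \label{cor:hlp}
The HLP conjecture is false.
\end{cor}

\begin{proof}
Let $\K$ be a complete DAG on $m=10^{15}$ vertices, each forming its own part. Then $\kappa=1$, so $\HH(\K)$ is saturated, and hence algebraic. A successful sequence of moves would end in a complete DAG on $\Obs$, whose first vertex is a leader of $\Obs$. It remains to check that no move creates a leader.

This is clear for deletions. Adding $V\to V'$ can only affect whether $V$ is a leader. If it is one afterwards, its non-children have a common latent parent $U$; when $V$ is its own only non-child, take the latent parent required by the move. Then $U\in\pa(V)\subseteq\pa(V')$, so $V$ was already a leader.
\end{proof}

\begin{cor} \label{cor:np}
It is NP-hard to decide whether a DAG with latent variables imposes an inequality constraint, and also whether it imposes any constraint at all.
\end{cor}

\begin{proof}
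For every $\epsilon>0$ it is NP-hard to distinguish undirected graphs on $n$ vertices with independence number at least $n^{1-\epsilon}$ from those with independence number at most $n^\epsilon$ \citep{hastad99,zuckerman07}. Take $\epsilon=1/7$.

Given such a graph $F$, let $m=\lceil n^{6/7}\rceil$, and let $\bs K_k=\{k\}\times V(F)$ for $k=1,\dots,m$. Join distinct vertices $(j,u)$ and $(k,v)$ if $u=v$ or $uv$ is an edge of $F$, and orient the edges acyclically to obtain $\K$. Then $\kappa$ is the smaller of $m$ and the independence number of $F$. In the first case $\kappa=m$, so $\HH(\K)$ is not algebraic. In the second, $(1000\kappa)^5\leq10^{15}n^{5/7}\leq m$ for all large $n$, so $\HH(\K)$ is saturated. The construction takes polynomial time.
\end{proof}

\section{Discussion} \label{sec:discuss}

Theorem \ref{thm:ineq} gives constraints which e-separation misses, and it supplies the step needed to classify the saturated graphs with four observed vertices. We do not claim that its inequalities describe the model exactly. By Corollary \ref{cor:np}, any criterion for the existence of inequalities which can be checked in polynomial time must fail on some graphs, unless $\mathrm{P}=\mathrm{NP}$.

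The counterexample in Corollary \ref{cor:hlp} is explicit but very large, and we have not optimized the constants. Theorem \ref{thm:four} shows that a saturated graph without a leader needs at least five observed vertices; the true minimum is unknown. We also do not know whether saturation is decidable. For fixed state spaces it can be settled by quantifier elimination, but Proposition \ref{prop:card} shows that the state spaces to be examined must grow with the graph.

\appendix

\section{Proofs}

\subsection{The inequalities}

We use the following result of \citet{finner92}. Let $\phi_1,\dots,\phi_m$ be non-negative functions of independent random variables, and let $w_k\in(0,1]$. Suppose that, for each variable, the weights of the functions depending on it sum to at most one. Then $\mathbb E\prod_k\phi_k^{w_k}\leq\prod_k(\mathbb E\phi_k)^{w_k}$.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
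By induction along a topological order, $\C=\bs c$ holds if and only if each $C\in\C$ takes its prescribed value when the rest of $\C$ is set to its prescribed values. Each of these conditions involves a single block, so the blocks are independent given $\C=\bs c$. We work under this conditional distribution, and omit $\bs c$ from probabilities.

Let $q_k$ be the distribution of $\B_k(\bs c,\bs d_k)$. If $\B_k$ contains no descendant of $\D_k$ this variable equals $\B_k$, which gives the last claim.

Let $\mathcal F$ be the $\sigma$-field generated by the blocks in $[\Z;\emptyset]$, and put
\[
\phi_k=P\big(\B_k(\bs c,\bs d_k)=\bs b_k\mid\mathcal F\big).
\]
This depends only on the blocks in $[\Z;\emptyset]\cap[\B_k;\D_k]$, and has mean $q_k(\bs b_k)$.

The event $\Z=\bs z$ belongs to $\mathcal F$. On it we have $\X=\X(\bs c,\bs z)$, and the latter variable is independent of $\mathcal F$. So on this event $P(\X=\bs x_k\mid\mathcal F)=p(\bs x_k\mid\bs z)$, and
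\[
\psi_k=\frac{P(\B_k=\bs b_k,\D_k=\bs d_k,\X=\bs x_k\mid\mathcal F)}{p(\bs x_k\mid\bs z)}
\]
satisfies $0\leq\psi_k\leq1$ and $\phi_k\geq p(\bs x_k\mid\bs z)\psi_k$. Moreover $\mathbb E[\psi_k\mid\bs z]=p(\bs b_k,\bs d_k\mid\bs x_k,\bs z)$. Finner's inequality gives
\[
\prod_kq_k(\bs b_k)^{w_k}\geq\mathbb E\prod_k\phi_k^{w_k}
\geq p(\bs z)\prod_kp(\bs x_k\mid\bs z)^{w_k}\;\mathbb E\Big[\prod_k\psi_k^{w_k}\Bigm|\bs z\Big].
\]
Since $\prod_k\psi_k^{w_k}\geq\prod_k\psi_k\geq1-m+\sum_k\psi_k$, we obtain (\ref{eqn:main}).
\end{proof}

\subsection{Bounded state spaces}

\begin{proof}[Proof of Proposition \ref{prop:card}]
Let $r=4q^2+1$, $\epsilon=(2q)^{-r}$ and $m\geq rq^2/\epsilon$. By Corollary \ref{cor:ineq}, $\J_m$ is not saturated.

Let $Z$ and $X$ take values in $\{1,\dots,q\}$, and let $P_{zx}$ be the conditional distribution of $\bs Y=(Y_1,\dots,Y_m)$ given $(z,x)$, chosen arbitrarily if $p(z,x)=0$. Call $k$ a \emph{branch index} of a collection of values of $\bs Y$ if two of them first differ at coordinate $k$. A collection of $n$ values has fewer than $n$ branch indices.

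Draw $y_{zx}\sim P_{zx}$ independently for all $z,x$. By averaging, there is a set $R$ of $r$ indices which contains a branch index with probability at most $rq^2/m\leq\epsilon$. Condition on its containing none, and let $Q_{zx}$ be the resulting distribution of $y_{zx}$. Then $P_{zx}=(1-\epsilon)Q_{zx}+\epsilon Q'_{zx}$ for some distribution $Q'_{zx}$.

Let $W$ consist of three independent parts: the conditioned collection $(y_{zx})$, draws $y'_{zx}\sim Q'_{zx}$, and a map $f$ with $f(z)\sim p(x\mid z)$. Let $N(W)$ be the set of branch indices in $R$ of all the $y_{zx}$ and $y'_{zx}$ together, so $|N(W)|<r/2$.

For $k\in R$ let $U_k$ be uniform on $[0,q)$, and make the other $U_k$ constant. For each $z$ and each $N\subset R$ with $|N|<r/2$, let
\[
E_{z,N}=\{z-1\leq U_k<z-1+t_{z,N}\text{ for all }k\in R\setminus N\},
\]
with $t_{z,N}\in[0,1]$ chosen to give probability $\epsilon p(z)$. Events with different $z$ are disjoint, and $\bigcup_NE_{z,N}$ has probability at most $2^r\epsilon p(z)\leq p(z)$. So we can define $Z$ as a function of the $U_k$, with the required distribution, which equals $z$ on every $E_{z,N}$. Put $X=f(Z)$. Put $\bs Y=y'_{ZX}$ if $E_{Z,N(W)}$ occurs, and $\bs Y=y_{ZX}$ otherwise. Given $W$ and $Z$, the first alternative has probability $\epsilon$, so the joint distribution is correct.

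It remains to check that each $Y_k$ is a function of its parents. If $k\notin R$, it sees all the non-constant latent variables. If $k\in R\setminus N(W)$, it is determined by $W$ and $Y_1,\dots,Y_{k-1}$. If $k\in N(W)$, it can tell whether some $E_{z,N(W)}$ occurs, and for which $z$. If one does, it knows $\bs Y$. If none does, $\bs Y$ is one of the $y_{zx}$, for which $k$ is not a branch index.
\end{proof}

\subsection{Saturation of $\HH(\K)$}

We need three lemmas. Call a distribution $Q$ on points \emph{simple of type $i$} if
\[
\sum_{a\,:\,Q(Z_i=a)>0}Q(Z_{3-i}=b\mid Z_i=a)\leq1\qquad\text{for every }b.
\]
The maximization in the next proof is of the kind used in the theory of graph entropy \citep{csiszar90}.

\begin{lem} \label{lem:split}
Every distribution is a mixture of at most two simple distributions.
\end{lem}

\begin{proof}
Let $p_{ab}=P(Z_1=a,Z_2=b)$. Maximize $\sum_{p_{ab}>0}p_{ab}\log M_{ab}$ over non-negative matrices $M$ which vanish where $p_{ab}=0$, and whose row and column sums are at most one. The maximum is attained, with $M_{ab}>0$ whenever $p_{ab}>0$. The constraints are linear, so there are Lagrange multipliers $u_a,v_b\geq0$ with
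\[
p_{ab}=(u_a+v_b)M_{ab},
\]
where row $a$ sums to one if $u_a>0$, and column $b$ sums to one if $v_b>0$.

For a point $x$ with $Z_1=a$ and $Z_2=b$, put $\mu(x)=u_aM_{ab}\,p(x\mid a,b)$ and $\nu(x)=v_bM_{ab}\,p(x\mid a,b)$, both being zero if $p_{ab}=0$. Then $P=\mu+\nu$. We have $\mu(Z_1=a)=u_a$, and if $u_a>0$ then $\mu(Z_2=b\mid Z_1=a)=M_{ab}$. So $\mu$, if non-zero, is a multiple of a simple distribution of type 1. Likewise $\nu$ gives type 2.
\end{proof}

\begin{lem} \label{lem:rect}
Let $\alpha_1,\alpha_2$ be random variables with finitely many values. There are sets $I^i_h$, for $i=1,2$ and $h=1,2,3$, such that
\[
P(\alpha_1\in I^1_h,\ \alpha_2\in I^2_h)\geq1/500\qquad\text{for each }h,
\]
and for each $i$ the sets $I^i_1,I^i_2,I^i_3$ are either pairwise disjoint or all equal to one singleton.
\end{lem}

\begin{proof}
Suppose some value $a$ of one variable, say $\alpha_1$, has probability at least $1/10$. Take $I^1_h=\{a\}$. If some pair $(a,b)$ has probability at least $1/50$, take $I^2_h=\{b\}$. Otherwise collect values of $\alpha_2$ one at a time to form disjoint sets $I^2_1,I^2_2$ with $P(\alpha_1=a,\alpha_2\in I^2_h)\in[1/50,2/50)$, and let $I^2_3$ contain the rest.

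Now suppose all values have probability less than $1/10$. Collect the possible values of each variable into groups, closing a group once its probability reaches $1/10$. This gives at most ten groups for each variable, each of probability less than $1/5$, and so a table with at most 100 cells. Choose three cells in turn, each the most probable among those sharing no row or column with an earlier choice. The excluded cells have total probability less than $4/5$, so each chosen cell has probability at least $1/500$.
\end{proof}

From now on assume $m\geq(1000\kappa)^5$, and put
\[
\eta=1/3000,\qquad d=2\kappa,\qquad\ell=\lceil16+d\log_2(m+1)\rceil.
\]
As $m\geq10^{15}$, we have $\ell\leq3\kappa\log_2m$ and $\log_2m\leq2m^{1/10}$. Hence
\begin{equation} \label{eqn:size}
\ell(d+3)\leq30\kappa^2m^{1/10}\leq3\cdot10^{-5}\sqrt m\leq\tfrac\eta4\sqrt{m-d}.
\end{equation}
The next lemma rests on the small influence of a single voter on a majority, as in collective coin flipping \citep{benor85}.

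\begin{lem} \label{lem:vote}
Suppose we are given three labels $1,2,3$, called \emph{hubs}, and at most $6(m+1)^d$ further labels, called \emph{leaves}. Each leaf $\gamma$ has a hub $h_\gamma$, a set $N_\gamma\subset\{1,\dots,m\}$ of size at most $d$, and a weight $\pi_\gamma>0$, with $\sum_\gamma\pi_\gamma=1-3\eta$. Then there are independent variables $U_1,\dots,U_m$ and a random label $\Gamma=\Gamma(U_1,\dots,U_m)$ such that:
\begin{enumerate}
\item[(a)] each hub has probability $\eta$, and each leaf $\gamma$ has probability $\pi_\gamma$;
\item[(b)] if changing $U_k$ alone changes $\Gamma$ from a leaf $\gamma$ to another label, then that label is $h_\gamma$ and $k\notin N_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_k=(\xi_{k1},\dots,\xi_{k\ell},\zeta_k)$, where the $\xi_{kt}$ are uniform on $\{-1,1\}$, the $\zeta_k$ are uniform on $[0,1]$, and all are independent. Define the tallies
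\[
\sigma_t=\sum_{k=1}^m\xi_{kt},\qquad\sigma^\gamma_t=\sum_{k\notin N_\gamma}\xi_{kt}.
\]
Give the leaves disjoint sets $\Sigma_\gamma\subseteq\{-1,1\}^\ell$ of sizes $\lceil(1+\eta/2)\pi_\gamma2^\ell\rceil$. There is room for these, because
\begin{equation} \label{eqn:excess}
\sum_\gamma\big(2^{-\ell}|\Sigma_\gamma|-\pi_\gamma\big)\leq\eta/2+6(m+1)^d\,2^{-\ell}\leq\eta.
\end{equation}
Let $F_\gamma$ be the event that all $\sigma_t$ are non-zero and their vector of signs is in $\Sigma_\gamma$. These events are disjoint, and $P(F_\gamma)\leq2^{-\ell}|\Sigma_\gamma|$.

Let $E'_\gamma$ be the event that $|\sigma^\gamma_t|>d+2$ for all $t$ and the vector of signs of the $\sigma^\gamma_t$ is in $\Sigma_\gamma$. Omitting $N_\gamma$ moves a tally by at most $d$, and changing one $U_k$ moves it by at most 2. So every configuration in $E'_\gamma$ is in $F_\gamma$, and stays in $F_\gamma$ when one $U_k$ is changed.

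A sum of $n$ independent uniform signs takes any given value with probability at most $n^{-1/2}$, and has at most $d+3$ possible values in $[-d-2,d+2]$. By symmetry of the tallies and (\ref{eqn:size}),
\[
P(E'_\gamma)\geq2^{-\ell}|\Sigma_\gamma|\Big(1-\frac{\ell(d+3)}{\sqrt{m-d}}\Big)\geq(1+\eta/2)(1-\eta/4)\pi_\gamma\geq\pi_\gamma.
\]
Choose $j\notin N_\gamma$ and a threshold $s$ so that $E_\gamma=E'_\gamma\cap\{\zeta_j\leq s\}$ has probability exactly $\pi_\gamma$. This event does not depend on $U_k$ for $k\in N_\gamma$.

Set $\Gamma=\gamma$ on $E_\gamma$ and $\Gamma=h_\gamma$ on $F_\gamma\setminus E_\gamma$. By (\ref{eqn:excess}), no hub has yet received probability more than $\eta$. Outside $\bigcup_\gamma F_\gamma$, use $\zeta_1$ to choose a hub so that each total becomes exactly $\eta$. Both (a) and (b) now hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $P$ be any distribution on any finite state spaces. Write $\alpha_i(x)$ for the restriction of a point $x$ to $\bs K^i$.

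\emph{Step 1: the hubs.} Apply Lemma \ref{lem:rect} to $\alpha_1,\alpha_2$. Split $P(\,\cdot\mid\alpha_1\in I^1_h,\alpha_2\in I^2_h)$ by Lemma \ref{lem:split}, and let $Q_h$ be a simple component of weight at least $1/2$. Then $P\geq Q_h/1000$ pointwise, so
\[
R=P-\eta(Q_1+Q_2+Q_3)
\]
is a non-negative measure. Call a point in the support of some $Q_h$ a \emph{hub point}.

\emph{Step 2: the voters.} Call wing $i$ \emph{concentrated} if the sets $I^i_h$ equal one singleton, and \emph{spread} if they are pairwise disjoint. Let $\bs S^i_k=\bs K^i_k$ in a concentrated wing, and $\bs S^i_k=\{T^i_k\}$ in a spread wing. The sets $\bs S_k=\bs S^1_k\cup\bs S^2_k$ are pairwise disjoint. Let $U_k$ be the latent vertex with blind set $\bs S_k$. We use only $W_0,W_1,W_2,U_1,\dots,U_m$, and make all other latent variables constant.

In a concentrated wing all hub points agree on $\bs K^i$. In a spread wing, points with different values of $\alpha_i$ differ on the parents of every $T^i_k$, and so cannot clash there. Therefore
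\begin{quote}
(H) for $h\neq h'$, a point in the support of $Q_h$ and a point in the support of $Q_{h'}$ do not clash anywhere in $\bs S_1\cup\dots\cup\bs S_m$.
\end{quote}

\emph{Step 3: the leaves.} For each point $x$ choose $h(x)$ so that $\alpha_i(x)\notin I^i_{h(x)}$ in every spread wing. This is possible because each wing rules out at most one of the three choices. Let $N(x)$ be the set of $k$ such that $x$ clashes at a vertex of $\bs S_k$ with some point in the support of $Q_{h(x)}$.

A spread wing contributes nothing to $N(x)$. In a concentrated wing, the observed parents of $\bs K^i$ lie in $\bs K^i$, so $x$ clashes with every hub point on the same subset of $\bs K^i$. This subset is independent, and so meets at most $\kappa$ parts. Hence $|N(x)|\leq d$.

Partition the points according to $(h(x),N(x))$; there are at most $3(m+1)^d$ classes. Split the restriction of $R$ to each class by Lemma \ref{lem:split}, discarding zero components. This gives
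\begin{equation} \label{eqn:mix}
P=\eta(Q_1+Q_2+Q_3)+\sum_\gamma\pi_\gamma Q_\gamma,
\end{equation}
with at most $6(m+1)^d$ simple distributions $Q_\gamma$. Each inherits a pair $(h_\gamma,N_\gamma)$ from its class, and
\begin{quote}
(L) for $k\notin N_\gamma$, a point in the support of $Q_\gamma$ and a point in the support of $Q_{h_\gamma}$ do not clash anywhere in $\bs S_k$.
\end{quote}
Let $U_1,\dots,U_m$ and $\Gamma$ be as in Lemma \ref{lem:vote}.

\emph{Step 4: a candidate for each label.} Let $\lambda$ be a hub or a leaf, and fix $i$ such that $Q_\lambda$ is simple of type $i$. The matrix $Q_\lambda(Z_{3-i}=b\mid Z_i=a)$, with a row for each $a$ of positive probability, has row sums one and column sums at most one. Appending rows makes it doubly stochastic. By the Birkhoff--von Neumann theorem there is a random injection $g$ with $g(a)\sim Q_\lambda(Z_{3-i}\mid Z_i=a)$ for each $a$.

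Given $g$, draw a point $x^\lambda(a)$ from $Q_\lambda(\,\cdot\mid Z_i=a,Z_{3-i}=g(a))$ for each $a$. The points in this table have distinct values of $Z_1$, and also distinct values of $Z_2$. Store the table in $W_i$, and store an independent draw $a_\lambda\sim Q_\lambda(Z_i)$ in $W_0$. The \emph{candidate} $x^\lambda=x^\lambda(a_\lambda)$ has distribution $Q_\lambda$. Do this independently for every label.

Since $\Gamma$ is independent of the candidates, (\ref{eqn:mix}) shows that $x^\Gamma$ has distribution $P$.

\emph{Step 5: the structural equations.} We show that the coordinate of $x^\Gamma$ at each observed vertex $V$ is a function of the latent parents of $V$ and the coordinates of $x^\Gamma$ at its observed parents. These functions then generate $x^\Gamma$, by induction along a topological order.

A vertex outside all the $\bs S_k$ is a child of every $U_k$, and so knows $\Gamma$. There are three kinds of such vertex.
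\begin{itemize}
\item The vertex $Z_i$ sees $W_0$ and $W_{3-i}$. If the label $\Gamma$ has type $i$, its value is $a_\Gamma$. Otherwise it sees both $a_\Gamma$ and the table.
\item The vertex $Y_i$ sees every table. Its parent $Z_i$ identifies the chosen point in the table for $\Gamma$.
\item Any other such vertex sees $W_0,W_1,W_2$, and so knows $x^\Gamma$.
\end{itemize}

Finally let $V\in\bs S_k$. It sees every latent variable in use except $U_k$. Consider two latent configurations which differ only in $U_k$; they give the same candidates. By Lemma \ref{lem:vote}(b), their labels are equal, or are two different hubs, or are a leaf $\gamma$ and its hub with $k\notin N_\gamma$. In the first case the two values of $x^\Gamma$ coincide. In the other two they do not clash at $V$, by (H) and (L) respectively. So whenever they agree on the observed parents of $V$, they agree at $V$, as required.
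\end{proof}

\begin{thebibliography}{99}

\bibitem[Ansanelli et~al.(2025)]{ansanelli25}
M.~M. Ansanelli, E.~Wolfe and R.~W. Spekkens. The observational partial order of causal structures with latent variables. arXiv:2502.07891, 2025.

\bibitem[Ben-Or and Linial(1985)]{benor85}
M.~Ben-Or and N.~Linial. Collective coin flipping, robust voting schemes and minima of Banzhaf values. In \emph{FOCS}, 1985.

\bibitem[Csisz\'ar et~al.(1990)]{csiszar90}
I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton and G.~Simonyi. Entropy splitting for antiblocking corners and perfect graphs. \emph{Combinatorica}, 10:27--40, 1990.

\bibitem[Evans(2012)]{evans12}
R.~J. Evans. Graphical methods for inequality constraints in marginalized DAGs. arXiv:1209.2978, 2012.

\bibitem[Evans(2016)]{evans16}
R.~J. Evans. Graphs for margins of Bayesian networks. \emph{Scandinavian Journal of Statistics}, 43:625--648, 2016.

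\bibitem[Evans(2023)]{evans23}
R.~J. Evans. Latent-free equivalent mDAGs. \emph{Algebraic Statistics}, 14, 2023. arXiv:2209.06534.

\bibitem[Finkelstein et~al.(2021)]{finkelstein21}
N.~Finkelstein, B.~Zjawin, E.~Wolfe, I.~Shpitser and R.~W. Spekkens. Entropic inequality constraints from e-separation relations in directed acyclic graphs with hidden variables. In \emph{UAI}, 2021. arXiv:2107.07087.

\bibitem[Finner(1992)]{finner92}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 20:1893--1901, 1992.

\bibitem[Fraser(2020)]{fraser20}
T.~C. Fraser. A combinatorial solution to causal compatibility. \emph{Journal of Causal Inference}, 8:22--53, 2020.

\bibitem[H{\aa}stad(1999)]{hastad99}
J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Mathematica}, 182:105--142, 1999.

\bibitem[Henson et~al.(2014)]{hlp14}
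J.~Henson, R.~Lal and M.~F. Pusey. Theory-independent limits on correlations from generalized Bayesian networks. \emph{New Journal of Physics}, 16:113043, 2014. arXiv:1405.2572.

\bibitem[Khanna et~al.(2024)]{khanna24}
S.~Khanna, M.~M. Ansanelli, M.~F. Pusey and E.~Wolfe. Classifying causal structures: ascertaining when classical correlations are constrained by inequalities. \emph{Physical Review Research}, 6, 2024. arXiv:2308.02380.

\bibitem[Navascu\'es and Wolfe(2020)]{navascues20}
M.~Navascu\'es and E.~Wolfe. The inflation technique completely solves the causal compatibility problem. \emph{Journal of Causal Inference}, 8:70--91, 2020.

\bibitem[Pearl(1995)]{pearl95}
J.~Pearl. On the testability of causal models with latent and instrumental variables. In \emph{UAI}, 1995.

\bibitem[Renou et~al.(2019)]{renou19}
M.-O. Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin and N.~Brunner. Limits on correlations in networks for quantum and no-signaling resources. \emph{Physical Review Letters}, 123:070403, 2019.

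\bibitem[Rosset et~al.(2018)]{rosset18}
D.~Rosset, N.~Gisin and E.~Wolfe. Universal bound on the cardinality of local hidden variables in networks. \emph{Quantum Information and Computation}, 18:910--926, 2018.

\bibitem[Sachs et~al.(2026)]{sachs26}
M.~C. Sachs, E.~E. Gabriel, R.~J. Evans and A.~Sj\"olander. Deriving complete constraints in hidden variable models. arXiv:2601.11242, 2026.

\bibitem[Shachter(1998)]{shachter98}
R.~D. Shachter. Bayes-ball: the rational pastime. In \emph{UAI}, 1998.

\bibitem[Steudel and Ay(2015)]{steudel15}
B.~Steudel and N.~Ay. Information-theoretic inference of common ancestors. \emph{Entropy}, 17:2304--2327, 2015.

\bibitem[Zuckerman(2007)]{zuckerman07}
D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
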